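\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C_{l,\theta}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{A short proof of the mean square formula in Weyl's law
for irrational Heisenberg manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\footnotetext[0]{Mathematics Subject Classification: 11N37, 35P20, 58J50.}
\footnotetext[0]{Key Words: Heisenberg manifold, Weyl's law, mean square,
Farey fractions.}

\noindent{\bf Abstract.} We give a short proof of Zhai's asymptotic formula
for the mean square of the Weyl remainder of an irrational
$(2l+1)$-dimensional Heisenberg manifold, with the same error exponent.
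The high frequencies are bounded by the spacing of Farey fractions before any
Vorono\"{\i} transformation is made. Crude estimates suffice for the few
terms that remain.

\section{Introduction}

For a closed Riemannian manifold $M$ of dimension $n$, let $N(t)$ count the
Laplace eigenvalues up to $t$, and let $B_n$ be the unit ball of
$\mathbb R^n$. Weyl's law, in H\"ormander's form \cite{Ho}, says that
\begin{equation}\label{weyl}
R(t):=N(t)-\frac{\vol(B_n)\vol(M)}{(2\pi)^n}\,t^{n/2}\ll t^{(n-1)/2}.
\end{equation}

\subsection{The torus and rational Heisenberg manifolds}

For $M=\mathbb R^2/\mathbb Z^2$ the study of $R(t)$ is the Gauss circle
problem, and Cram\'er \cite{Cr} showed that $\int_1^TR^2(t)\,dt$ is asymptotic
to a constant times $T^{3/2}$. Pointwise bounds for Heisenberg manifolds were
found in \cite{PT,CPT,KP}. For an arithmetic metric in dimension $2l+1$,
Khosravi and Toth \cite{KT} proved the analogue of Cram\'er's formula, with a
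main term of order $T^{2l+1/2}$. Higher moments and lower bounds for that
metric are treated in \cite{Z1} and \cite{No}.

\subsection{Irrational Heisenberg manifolds}

The irrational case is due to Zhai \cite{Z2}, whose proof is the only one we
know. He expresses $R$ through the sawtooth function $\psi$ and expands $\psi$
in a Fourier series. As in the work of K\"uhleitner and Nowak \cite{KN} on
fractional part sums, he then applies van der Corput's $B$-process, in a sharp
form and on dyadic ranges. This gives a long sum with frequencies
$\sqrt{h(2r-\theta h)}$, $h\le T^2$, where $\theta$ is the parameter of the
metric. These frequencies cluster. The central part of his proof is a count of
near coincidences in four variables \cite[Lemma 4.4]{Z2}, followed by a case
analysis of the off-diagonal terms.

We avoid this counting problem. Before the transformation the frequencies are
the rational numbers $h/2m$ with $m\ll\sqrt T$. They do not involve $\theta$,
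and distinct ones are $\gg1/T$ apart, so most of the sum can be discarded in
mean square at that stage. What remains splits into $O(T^{1/3})$ blocks, each
of which gives at most one Fresnel integral. For so short a sum, a lower bound
for the smallest gap between frequencies is enough. The counting lemma,
Vaaler's approximation, the sharp $B$-process and the dyadic decompositions are
no longer needed.

The tools are classical, and only the way of dividing the sum between them is
claimed as new. The $\psi$-expression, the shape of the Vorono\"{\i} sum and
the use of $\|\theta(h^2-h'^2)\|$ to separate its frequencies come from
\cite{Z1,Z2}; see also \cite{CPT,KP}. Termwise integration of products of
sawtooth series goes back at least to Chowla \cite{Ch}, and our use of Farey
spacing is the principle of the large sieve \cite{Mo}. Approximation in mean
square by short trigonometric sums is familiar from Heath-Brown \cite{HB} and
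Bleher \cite{Bl}.

Section 2 states the theorem. Section 3 derives the $\psi$-expression from the
spectrum, Section 4 contains two elementary lemmas, and Section 5 gives the
proof.

\medskip
\noindent{\bf Notations.} We write $[u]$ for the greatest integer $\le u$,
$\psi(u)=u-[u]-\frac12$, $e(u)=e^{2\pi iu}$ and $\LL=\log T$. The distance from
$u$ to the nearest integer is $\|u\|$. The letters $h,p,q$, and $m$ unless
otherwise stated, denote positive integers. Implied constants may depend on
$l$, $\theta$, the exponent $\mu$ below, and $\varepsilon$ where it occurs.

\section{Main results}

Fix $l\ge1$ and an irrational $\theta>0$. In what follows $R(t)$ belongs to
the $(2l+1)$-dimensional Heisenberg manifold of Section 3.1 with the metric
\[
g_l(\theta)=\begin{pmatrix}I_{2l}&0\\0&2\pi/\theta\end{pmatrix}.
\]
The \emph{type} $\gamma$ of $\theta$ is the infimum of the exponents $\mu$ for
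which
\begin{equation}\label{dio}
\|q\theta\|\gg q^{-\mu}\qquad(q=1,2,\dots).
\end{equation}
By Dirichlet's theorem, any such $\mu$ is at least $1$. Put
\[
\CC=\sum_{h=1}^\infty\sum_{r>\theta h}
\frac{\bigl(1-\frac{\theta h}{2r-\theta h}\bigr)^{2l-2}}
{h^{1/2}(2r-\theta h)^{5/2}}.
\]

\begin{theorem}
If \eqref{dio} holds, then for $T\ge2$
\begin{equation}\label{main}
\int_1^TR^2(t)\,dt=
\frac{2^{9/2-4l}\,\CC}{(4l+1)(l-1)!^2\,\pi^{2l+3/2}}\,T^{2l+1/2}
+O\Bigl(T^{2l+\frac{4\mu+1}{8\mu+4}}\log T\Bigr).
\end{equation}
In particular, if $\theta$ has finite type $\gamma$, the error term is
$O\bigl(T^{2l+\frac{4\gamma+1}{8\gamma+4}+\varepsilon}\bigr)$ for every
$\varepsilon>0$.
\end{theorem}

The last assertion is Theorem 1 of \cite{Z2}. It follows from \eqref{main} by
taking $\mu$ slightly larger than $\gamma$. The theorems of Roth and Khinchin
give $\gamma=1$ in the following two cases.

\begin{corollary}
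For algebraic irrational $\theta>0$, and for almost all $\theta>0$, the error
term is $O(T^{2l+5/12+\varepsilon})$.
\end{corollary}

\section{Background of Heisenberg manifolds and the $\psi$-expression of $R(t)$}

\subsection{Heisenberg manifolds and their spectrum}

The Heisenberg group $H_l$ consists of the real matrices
\[
\begin{pmatrix}1&\mathbf x&t\\0&I_l&\mathbf y\\0&0&1\end{pmatrix},
\]
where $\mathbf x$ is a row and $\mathbf y$ a column of length $l$. Let $\Gamma$
be the subgroup of integer matrices. We give the compact quotient by $\Gamma$
the left-invariant metric whose matrix at the identity, in the coordinates
$(\mathbf x,\mathbf y,t)$, is $g_l(\theta)$. By Gordon and Wilson \cite{GW},
its spectrum consists of the torus eigenvalues $4\pi^2|\mathbf v|^2$,
$\mathbf v\in\mathbb Z^{2l}$, together with the numbers
\[
2\pi\bigl(\theta m^2+m(2n_1+\dots+2n_l+l)\bigr),\qquad m\ge1,\quad n_j\ge0,
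\]
where each integer tuple $(m,n_1,\dots,n_l)$ is counted $2m^l$ times.

\subsection{The $\psi$-expression of $R(t)$}

Let $c_l=2^{2-l}/(l-1)!$. For $x\ge1$ and $y>0$ put
\[
z(x,y)=\frac{x}{2y}-\frac{\theta y}{2},\qquad
W(x,y)=\begin{cases}y(x-\theta y^2)^{l-1}&\text{if }y\le\sqrt{x/\theta},\\
0&\text{otherwise.}\end{cases}
\]
The next formula is Lemma 3.1 of \cite{Z2}, where the proof is omitted.

\begin{lemma}\label{psi}
For $x\ge1$,
\[
R(2\pi x)=-c_l\sum_{m}W(x,m)\,\psi\bigl(z(x,m)-\tfrac l2\bigr)+O(x^{l-1/2}).
\]
\end{lemma}

\begin{proof}
Let $Y=\sqrt{x/\theta}$. Fix $m\le Y$, and write $z=z(x,m)\ge0$ and
$\psi=\psi(z-\frac l2)$. The number of tuples with
$n_1+\dots+n_l\le z-\frac l2$ is
\[
\frac1{l!}\prod_{j=1}^l\bigl([z-\tfrac l2]+j\bigr)
=\frac1{l!}\prod_{j=1}^l\bigl(z-\psi+j-\tfrac{l+1}2\bigr)
=\frac{z^l-l\psi z^{l-1}}{l!}+O\Bigl(\sum_{0\le i\le l-2}z^i\Bigr).
\]
This includes the case $z<l/2$, where one factor vanishes. Multiplying by
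$2m^l$, we see that $m$ contributes
\[
\frac{2Q(m)}{2^l\,l!}-c_lW(x,m)\psi+O(x^{l-1}),\qquad Q(y):=(x-\theta y^2)^l,
\]
to $N(2\pi x)$. The torus contributes the number of lattice points in a
$2l$-dimensional ball of radius $\sqrt{x/2\pi}$, which is
$Q(0)/(2^l\,l!)+O(x^{l-1/2})$. By Euler's summation formula,
\[
Q(0)+2\sum_{1\le m\le Y}Q(m)=\int_{-Y}^YQ(y)\,dy+\int_{-Y}^Y\psi(y)Q'(y)\,dy.
\]
The first integral is a constant times $x^{l+1/2}$. The second is
$O(x^{l-1/2})$ by partial integration, since $\psi$ has a bounded primitive.
Thus $N(2\pi x)$ equals a constant times $x^{l+1/2}$ plus the right side of the
asserted formula. That right side is $O(x^l)$, so the constant is the one
prescribed by \eqref{weyl}.
\end{proof}

\section{Some preliminary lemmas}

Both lemmas are standard. The first is \cite[Lemmas 4.2 and 4.8]{Ti} with a
weight, and the second is a weak form of Hilbert's inequality.

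\begin{lemma}\label{vdc}
Let $f,g$ be smooth real functions on the closure of a bounded interval $I$.
Suppose that $f'$ is monotonic and that $\sup_I|g|+\int_I|g'|\le V$.

{\rm(i)} If $|f'|\ge\Delta>0$, then $\int_Ig(y)e(f(y))\,dy\ll V/\Delta$.

{\rm(ii)} If $|f'|\le\frac12$, then
$\sum_{n\in I\cap\mathbb Z}g(n)e(f(n))=\int_Ig(y)e(f(y))\,dy+O(V)$.
\end{lemma}

\begin{proof}
By partial summation we may take $g=1$. Part (i) is an integration by parts.
In (ii), Euler's formula and the Fourier series of $\psi$ show that the sum
minus the integral is
\[
O(1)-\sum_{n\ne0}\frac1{2\pi in}\int_I\frac{f'(y)}{f'(y)+n}\,
d\,e\bigl(f(y)+ny\bigr).
\]
The function $f'/(f'+n)$ is monotonic and $O(1/|n|)$, so the $n$-th term is
$O(n^{-2})$.
\end{proof}

\begin{lemma}\label{hil}
Let $\xi_1,\dots,\xi_n$ be real numbers at mutual distances at least
$\delta>0$, and let $A_i,B_i\ge0$. Then
\[
\sum_{i\ne j}\frac{A_iB_j}{|\xi_i-\xi_j|}\le\frac{2(1+\log n)}{\delta}
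\Bigl(\sum_iA_i^2\Bigr)^{1/2}\Bigl(\sum_iB_i^2\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
For each $i$ we have
$\sum_{j\ne i}|\xi_i-\xi_j|^{-1}\le2\sum_{1\le k\le n}(k\delta)^{-1}$.
Now apply Cauchy's inequality.
\end{proof}

\section{Proof of Theorem 1}

Let $T$ be large, write $\|F\|_2^2=\int_1^T|F(x)|^2dx$, and put
\begin{equation}\label{K}
K=\bigl[T^{1/(4\mu+2)}\bigr],\qquad\text{so that}\qquad K^{\mu+1/2}\le T^{1/4}.
\end{equation}

By Parseval's identity, $\psi(u)+\sum_{h\le T}(\pi h)^{-1}\sin2\pi hu$ has mean
square $O(1/T)$ over a period. With $u=z(x,m)-\frac l2$ and
$m\le\sqrt{T/\theta}$ it becomes a function of $x$ of period $2m\le T$, whose
norm is therefore $O(1)$. There are $O(T^{1/2})$ such $m$, and
$W\ll T^{l-1/2}$. So Lemma \ref{psi} and the triangle inequality give
\begin{equation}\label{RS}
\Bigl\|R(2\pi x)-\frac{c_l}{\pi}\im S(x)\Bigr\|_2\ll T^l,
\end{equation}
where
\[
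S(x)=\sum_{h\le T}\frac{(-1)^{lh}}h\sum_mW(x,m)\,e\bigl(hz(x,m)\bigr).
\]
We sort the terms of $S$ by the slope of the phase,
\[
\rho=\rho_h(x,y):=-h\frac{\partial z}{\partial y}
=\frac h2\Bigl(\frac x{y^2}+\theta\Bigr).
\]
This increases with $x$ and decreases with $y$. It equals $\theta h$ at
$y=\sqrt{x/\theta}$, and
\begin{equation}\label{rho}
\theta h\le\rho\le hx/y^2\le2\rho\qquad\bigl(0<y\le\sqrt{x/\theta}\,\bigr).
\end{equation}
Write $S=S_1+S_2$, where $S_1$ contains the terms with
$\rho_h(x,m)\le K+\frac12$ and $S_2$ contains the others.

\subsection{The sum $S_1(x)$}

\subsubsection{A short Vorono\"{\i} formula}

For an integer $r\ge0$ define the interval and the block
\begin{gather*}
I=\bigl\{0<y\le\sqrt{x/\theta}:\ r-\tfrac12<\rho_h(x,y)\le r+\tfrac12\bigr\},\\
B_{h,r}(x)=\sum_{m\in I}W(x,m)\,e\bigl(hz(x,m)\bigr).
\end{gather*}
By \eqref{rho}, $I$ is empty unless $r>\theta h-\frac12$. Hence, for large $T$,
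\begin{equation}\label{blocks}
S_1(x)=\sum_{\theta h-1/2<r\le K}\frac{(-1)^{lh}}h\,B_{h,r}(x),
\end{equation}
the sum being over both $h$ and $r$. For $r>\theta h$ put
\[
k=2r-\theta h,\qquad\lambda_{h,r}=\sqrt{hk},\qquad
a_{h,r}=h^{-1/4}k^{-5/4}(1-\theta h/k)^{l-1}.
\]
Then $1\le r<k<2r$ and $\CC=\sum a_{h,r}^2$.

\begin{lemma}\label{block}
Let $x\ge1$ and $\Delta=\min(\frac12,|r-\theta h|)$. If $r<\theta h$, then
$B_{h,r}(x)\ll x^{l-1/2}/\Delta$. If $r>\theta h$, then
\[
B_{h,r}(x)=h\,a_{h,r}\,x^{l-1/4}e\bigl(\lambda_{h,r}\sqrt x+\tfrac18\bigr)
+O\bigl(x^{l-1/2}(h/r)^{1/2}/\Delta\bigr).
\]
\end{lemma}

\begin{proof}
In the block we may replace the phase by $f(y)=hz(x,y)+ry$. Its derivative
$f'=r-\rho$ is monotonic, and $|f'|\le\frac12$ on $I$. Also $W\le x^{l-1}y$ and
$\partial W/\partial y\ll x^{l-1}$ on $I$. So Lemma \ref{vdc}(ii) gives
\begin{equation}\label{int}
B_{h,r}(x)=\int_IW(x,y)e(f(y))\,dy+O\bigl(x^{l-1}\sup I\bigr).
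\end{equation}
If $r<\theta h$, then $|f'|\ge\Delta$ on $I$, and Lemma \ref{vdc}(i) gives the
claim.

Let $r>\theta h$. Then $f(y)=hx/(2y)+ky/2$ is stationary at
$y_0=\sqrt{hx/k}$, which is an interior point of $I$. Put
\[
y=y_0v,\qquad s=v^{1/2}-v^{-1/2},\qquad\Lambda=ky_0=\lambda_{h,r}\sqrt x .
\]
On $I$ we have $r/2\le\rho\le3r/2$, so \eqref{rho} gives
$\frac14\le v^{-2}\le3$. In particular $\sup I\le2y_0$ and $|s|<1$. The phase
is exactly $f=\Lambda+\Lambda s^2/2$, and the integral in \eqref{int} equals
\[
x^{l-1}y_0^2\,e(\Lambda)\int_{s_1}^{s_2}G(s)\,e(\Lambda s^2/2)\,ds,\qquad
G(s)=v\Bigl(1-\frac{\theta h}kv^2\Bigr)^{l-1}\frac{dv}{ds},
\]
with $s_1<0<s_2$. We have $f'=\frac k2(1-v^{-2})\ll k|s|$, while
$|f'|\ge\Delta$ at both ends of $I$. Hence $|s_1|,s_2\gg\Delta/k$.

Since $0<\theta h/k<1$, the functions $G,G',G''$ are $O(1)$ on $[-1,1]$. Thus
$G(s)=G(0)+sG_1(s)$ with $G_1,G_1'\ll1$, and the term $sG_1(s)$ contributes
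$O(1/\Lambda)$ by partial integration. In the other term we extend the integral
to $\mathbb R$. By Lemma \ref{vdc}(i) this costs $O(1/(\Lambda|s_i|))$ at the
end $s_i$. Fresnel's integral now gives
\[
\int_{s_1}^{s_2}G(s)\,e(\Lambda s^2/2)\,ds
=\Bigl(1-\frac{\theta h}k\Bigr)^{l-1}\frac{e(1/8)}{\sqrt\Lambda}
+O\Bigl(\frac k{\Lambda\Delta}\Bigr).
\]
The lemma follows, because $y_0^2/\sqrt\Lambda=(hx)^{3/4}k^{-5/4}$ and
$y_0^2k/\Lambda=y_0\le\sqrt{hx/r}$.
\end{proof}

For each $h$ we have $\Delta=\frac12$ except at one value of $r$, where
$\Delta=\|\theta h\|\gg h^{-\mu}$. The total error in \eqref{blocks} is
therefore
\[
\ll x^{l-1/2}\sum_{h\ll K}\frac1h\Bigl(h^\mu+\sum_{1\le r\le K}(h/r)^{1/2}\Bigr)
\ll x^{l-1/2}(K^\mu+K).
\]
As $\mu\ge1$, we obtain
\begin{equation}\label{S1}
\|\im S_1-P\|_2\ll T^lK^\mu,
\end{equation}
where
\[
P(x)=x^{l-1/4}\sum_{\theta h<r\le K}(-1)^{lh}a_{h,r}
\sin\Bigl(2\pi\lambda_{h,r}\sqrt x+\frac\pi4\Bigr).
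\]

\subsubsection{Mean square of $P(x)$}

Write $P(x)=x^{l-1/4}\sum_jb_je(\omega_j\sqrt x)$. There are $O(K^2)$ terms,
with $\omega_j=\pm\lambda_{h,r}$ and $|b_j|=a_{h,r}/2$. Since
$\sum_{h<r/\theta}a_{h,r}^2\ll r^{-2}$ and $\lambda_{h,r}\ll r$,
\begin{equation}\label{b}
\sum_j|b_j|^2=\tfrac12\CC+O(K^{-1}),\qquad\sum_j|b_j\omega_j|^2\ll K.
\end{equation}
For distinct pairs $(h,r)$ and $(h',r')$ in the sum,
\begin{equation}\label{gap}
|\lambda_{h,r}^2-\lambda_{h',r'}^2|=|2(hr-h'r')-\theta(h^2-h'^2)|\gg K^{-2\mu}.
\end{equation}
Indeed, the left side is at least $2$ if $h=h'$, and otherwise \eqref{dio}
applies with $q=|h^2-h'^2|\ll K^2$. Also $\lambda_{h,r}>1$. So the numbers
$\xi_j=\omega_j|\omega_j|$ are $\gg K^{-2\mu}$ apart, and they satisfy
\[
|\xi_i-\xi_j|\le|\omega_i-\omega_j|\,(|\omega_i|+|\omega_j|).
\]

By Lemma \ref{vdc}(i),
$\int_1^Tx^{2l-1/2}e(\omega\sqrt x)\,dx\ll T^{2l}/|\omega|$ for $\omega\ne0$.
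Hence Lemma \ref{hil}, \eqref{b} and \eqref{K} show that the off-diagonal part
of $\|P\|_2^2$ is
\[
\ll T^{2l}\sum_{i\ne j}\frac{|b_i\omega_i|\,|b_j|}{|\xi_i-\xi_j|}
\ll T^{2l}K^{2\mu+1/2}\LL\le T^{2l+1/2}K^{-1/2}\LL .
\]
Evaluating the diagonal by \eqref{b}, we get
\begin{equation}\label{P}
\|P\|_2^2=\frac{\CC}{4l+1}\,T^{2l+1/2}+O\bigl(T^{2l+1/2}K^{-1/2}\LL\bigr).
\end{equation}

\subsection{Mean square of $S_2(x)$}

This step uses no Diophantine property of $\theta$. Let $F_{h,m}(x)=W(x,m)/h$
if $\rho_h(x,m)>K+\frac12$, and let $F_{h,m}(x)=0$ otherwise. For $x\le T$,
\[
S_2(x)=\sum_{h\le T}\ \sum_{m\le\sqrt{T/\theta}}
\eta_{h,m}F_{h,m}(x)\,e\Bigl(\frac{hx}{2m}\Bigr)
\]
with constants $\eta_{h,m}$ of modulus $1$. Each $F_{h,m}$ is nonnegative and
nondecreasing in $x$, and so is a product of two of them. Writing $\xi=h/m$ and
$\xi'=h'/m'$, we have by the second mean value theorem
\[
\int_1^TF_{h,m}(x)F_{h',m'}(x)\,e\Bigl(\frac{\xi-\xi'}2x\Bigr)dx
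\ll F_{h,m}(T)F_{h',m'}(T)\min\Bigl(T,\frac1{|\xi-\xi'|}\Bigr).
\]
Let $A(\xi)$ be the sum of $F_{h,m}(T)$ over the pairs with $h/m=\xi$. There
are $O(T^{3/2})$ fractions $\xi$. Their denominators are at most
$\sqrt{T/\theta}$, so they are at least $\theta/T$ apart. By Lemma \ref{hil},
\[
\|S_2\|_2^2\ll T\sum_\xi A(\xi)^2
+\sum_{\xi\ne\xi'}\frac{A(\xi)A(\xi')}{|\xi-\xi'|}
\ll T\LL\sum_\xi A(\xi)^2 .
\]

Let $\xi=p/q$ in lowest terms, so that $(h,m)=(np,nq)$ with $n\ge1$. Each term
of $A(\xi)$ is at most $T^{l-1}q/p$. It vanishes unless $nq\le\sqrt{T/\theta}$
and, by \eqref{rho}, $K<hT/m^2=pT/(nq^2)$. These two bounds on $n$ give
\[
A(p/q)\ll T^{l-1}\min\Bigl(\frac{\sqrt T}p,\frac T{Kq}\Bigr).
\]
For $U,V>0$ we have
$\sum_p\min(U/p,V)^2\le\int_0^\infty\min(U/u,V)^2du=2UV$. Therefore
\begin{equation}\label{S2}
\|S_2\|_2^2\ll T^{2l-1}\LL\sum_{q\le\sqrt{T/\theta}}\frac{T^{3/2}}{Kq}
\ll T^{2l+1/2}K^{-1}\LL^2 .
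\end{equation}

\subsection{Completion of the proof}

Combining \eqref{RS}, \eqref{S1} and \eqref{S2}, and using \eqref{K}, we find
\[
\Bigl\|R(2\pi x)-\frac{c_l}\pi P(x)\Bigr\|_2
\ll T^lK^\mu+T^{l+1/4}K^{-1/2}\LL\ll T^{l+1/4}K^{-1/2}\LL .
\]
By \eqref{P} we have $\|P\|_2\ll T^{l+1/4}$. Cauchy's inequality and \eqref{P}
then give
\[
\int_1^TR^2(2\pi x)\,dx=\frac{c_l^2\,\CC}{(4l+1)\pi^2}\,T^{2l+1/2}
+O\bigl(T^{2l+1/2}K^{-1/2}\LL\bigr).
\]
Here $T^{1/2}K^{-1/2}\ll T^{(4\mu+1)/(8\mu+4)}$. Finally, put $t=2\pi x$ and
replace $T$ by $T/2\pi$. This multiplies the leading constant by
$(2\pi)^{1/2-2l}$, and the range $1\le t\le2\pi$ contributes $O(1)$. Since
$c_l=2^{2-l}/(l-1)!$, the result is \eqref{main}. \qed

\begin{remark}
Theorem 2 of \cite{Z2} follows by scaling. Let $l=1$ and take the metric
$\mathrm{diag}(g_0,g_3)$, where $g_0$ is a positive definite $2\times2$ matrix
and $g_3>0$. Put $d=(\det g_0)^{-1/4}$ and $\theta=2\pi/(g_3d^2)$. By
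\cite{GW}, the spectrum consists of that of a flat torus of area $d^{-2}$ and
the numbers $2\pi d^2(\theta m^2+m(2n+1))$, $m\ge1$, $n\ge0$, each counted $2m$
times. The Weyl remainder is thus $R(t/d^2)+O(t^{1/2})$, with $R$ as above. By
Cauchy's inequality the $O$-term changes the mean square by $O(T^{9/4})$. So if
$\theta$ satisfies \eqref{dio}, then \eqref{main} holds for this metric with
the main term multiplied by $d^{-3}$.
\end{remark}

\end{document}
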